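# The optimal polar Prékopa–Leindler inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artstein-Avidan, Florentin and Segal proved that the integral of the geometric sup-convolution of $f,g:\mathbb R^n\to[0,1]$ is at least the harmonic mean of $\int f$ and $\int g$. We find the best possible lower bound for every dimension, every weight and every pair of prescribed integrals. For $n=1,2$ it is the geometric mean. For $n\ge3$ it is the minimum of the geometric mean and a mean defined by an explicit polynomial of degree $n$. It follows that the best power mean has exponent $\min\{0,\frac2n-1\}$, rather than $-1$. The lower bounds extend to $\frac1N$-concave measures.

## 1. Introduction

Fix $\lambda\in(0,1)$. For $F,G>0$ put $M_p(F,G)=((1-\lambda)F^p+\lambda G^p)^{1/p}$, with $M_0(F,G)=F^{1-\lambda}G^\lambda$. The *geometric sup-convolution* of $f,g:\mathbb R^n\to[0,1]$ is
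$$
h_\lambda(z)=\sup_{0<t<1}\ \sup_{z=(1-t)x+ty}\min\Big\{f(x)^{\frac{1-t}{1-\lambda}},\,g(y)^{\frac t\lambda}\Big\}.
$$
Integrals of $h_\lambda$ are understood as upper integrals.

This operation comes from the polarity transform $\mathcal A$. Call a function *geometric convex* if it is nonnegative, convex, lower semicontinuous and zero at the origin. If $f=e^{-\varphi}$ and $g=e^{-\psi}$ with $\varphi,\psi$ geometric convex, then $-\log h_\lambda=\mathcal A((1-\lambda)\mathcal A\varphi+\lambda\mathcal A\psi)$ almost everywhere [1].

### Previous results

The main theorem of Artstein-Avidan, Florentin and Segal [1, Theorem 1.1] is the polar Prékopa–Leindler inequality
$$
\int h_\lambda\ \ge\ M_{-1}\Big(\int f,\int g\Big).\tag{1}
$$
They also proved (1) for integration against any log-concave measure [1, Theorem 1.2]. Melbourne [8, §5.3] refined it by showing that the left side does not increase under rearrangement of $f$ and $g$, for Lebesgue and for Gaussian measure. His resulting bound in terms of the two integrals is again the harmonic mean. To my knowledge, no better bound in terms of $\int f$ and $\int g$ was known in any dimension.

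### New results

For real $N\ge1$ and $\beta\ge0$ let
$$
Q_N(\beta)=\int_0^\infty(1+\beta x)^Ne^{-x}\,dx .
$$
This is an increasing homeomorphism from $[0,\infty)$ onto $[1,\infty)$. For an integer $n$ it is the polynomial $Q_n(\beta)=\sum_{j=0}^n\frac{n!}{(n-j)!}\beta^j$. Define
$$
\Psi_{N,\lambda}(R)=\min\Big\{R^\lambda,\ Q_N\big(\lambda\,Q_N^{-1}(R)\big)\Big\},\qquad R\ge1 .
$$

A locally finite Borel measure $\mu$ on $\mathbb R^n$ is *$\frac1N$-concave* if
$$
\mu((1-t)K+tL)^{1/N}\ge(1-t)\mu(K)^{1/N}+t\mu(L)^{1/N}\tag{2}
$$
for all $t\in(0,1)$ and all compact $K,L$ of positive measure. By the Brunn–Minkowski inequality, Lebesgue measure satisfies (2) with $N=n$. Borell [3] characterized all such measures.

**Theorem 1.**

(a) *Let $1\le N<\infty$ and let $\mu$ be a $\frac1N$-concave measure on $\mathbb R^n$. Let $f,g:\mathbb R^n\to[0,1]$ be measurable, and suppose that $F=\int f\,d\mu$ and $G=\int g\,d\mu$ satisfy $0<F\le G<\infty$. Then*
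$$
\int h_\lambda\,d\mu\ \ge\ F\,\Psi_{N,\lambda}(G/F)=\min\Big\{F^{1-\lambda}G^\lambda,\ F\,Q_N\big(\lambda Q_N^{-1}(G/F)\big)\Big\}.\tag{3}
$$

(b) *Let $\mu$ be Lebesgue measure and $N=n$. For every $n$, every $\lambda$ and all $0<F\le G<\infty$, the right side of (3) equals the infimum of $\int h_\lambda$ over all $f,g$ with integrals $F,G$. The infimum is unchanged if $f$ and $g$ are required to be radial and log-concave.*

The assumption $F\le G$ is harmless, since $h_\lambda$ is unchanged under $(f,g,\lambda)\mapsto(g,f,1-\lambda)$.

**Theorem 2.** *Let $\mu$ be as in Theorem 1(a). For all measurable $f,g:\mathbb R^n\to[0,1]$ with finite positive integrals,*
$$
\int h_\lambda\,d\mu\ \ge\ M_p\Big(\int f\,d\mu,\int g\,d\mu\Big),\qquad p=\min\Big\{0,\frac2N-1\Big\}.\tag{4}
$$
*For Lebesgue measure and each fixed $\lambda$, the exponent $\min\{0,\frac2n-1\}$ is the largest possible. If $-\log f$ and $-\log g$ are required to be geometric convex, the largest possible exponent is $\frac2n-1$ for every $n\ge1$.*

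Thus (3) is strictly stronger than (1) in every dimension whenever $F\ne G$. Here are four further consequences, the first three for Lebesgue measure.

* The full Prékopa–Leindler conclusion $\int h_\lambda\ge F^{1-\lambda}G^\lambda$ holds for all $f,g$ if and only if $n\le2$.
* In every dimension that conclusion holds once $G/F\ge\lambda^{-n/(1-\lambda)}$, because $Q_n(\lambda\beta)\ge\lambda^nQ_n(\beta)$. The harmonic mean never exceeds $F/(1-\lambda)$, so the ratio of the new bound to the old one is unbounded.
* As $n\to\infty$ we have $Q_n(y/n)\to1/(1-y)$ for $0\le y<1$, and hence $\Psi_{n,\lambda}(R)\to M_{-1}(1,R)$. So (1) is the best dimension-free bound.
* The proof uses (2) only for superlevel sets of $f$ and $g$. Eskenazis and Moschidis [5] proved (2) with $N=n$ for the standard Gaussian measure and origin-symmetric convex sets. Hence (3) and (4) hold with $N=n$ for that measure when $f,g$ are even and quasi-concave.

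### Outline and sources

Passing to level sets, as in [8], turns the problem into one about three functions on a half-line. We remove thin layers from these functions while controlling the masses removed (Section 5). This is in the spirit of the Hadwiger–Ohmann argument [6] and of its functional version by Malliaris, Melbourne, Roberto and Roysdon [7]. Here the layers carry a tilt, which is chosen to balance the masses. Each layer is compared with a three-parameter model (Section 4), and the model problem is solved in Section 3. Section 6 proves sharpness and Theorem 2.

## 2. Notation and two lemmas

Fix $N\ge1$ and write $Q=Q_N$ and $\Psi=\Psi_{N,\lambda}$. For $r,s>0$ put
$$
u=u(r,s)=\Big(\frac{1-\lambda}r+\frac\lambda s\Big)^{-1},\qquad t=t(r,s)=\frac{\lambda r}{\lambda r+(1-\lambda)s}.
$$
Then
$$
(1-t)r=(1-\lambda)u,\qquad ts=\lambda u,\qquad u=(1-t)r+ts,\tag{5}
$$
and $t\ge\lambda$ if and only if $r\ge s$. Set $u(r,s)=0$ when $rs=0$. This makes $u$ continuous on $[0,\infty)^2$.

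For $\beta\in\mathbb R$, a Borel set $B\subset(0,\infty)$ and $s\ge0$, define
$$
\ell_\beta(x)=(1+\beta x)_+,\qquad m_\beta(B)=\int_B\ell_\beta(x)^Ne^{-x}\,dx,\qquad J(s,\beta)=m_\beta((s,\infty)).
$$
If $B$ has positive Lebesgue measure, then $\beta\mapsto m_\beta(B)$ is continuous, tends to $0$ at $-\infty$ and tends to $\infty$ at $+\infty$. It therefore takes every positive value. For $\beta\ge0$, translating the variable gives
$$
J(s,\beta)=(1+\beta s)^Ne^{-s}\,Q\Big(\frac\beta{1+\beta s}\Big).\tag{6}
$$

The first lemma is a standard single-crossing comparison.

**Lemma 3.** *Let $D(x)e^{-x}$ be integrable on $(0,\infty)$. Suppose that $D\ge0$ on $(0,x_0)$ and $D\le0$ on $(x_0,\infty)$, where $x_0\in[0,\infty]$. Let $0\le\sigma'\le\sigma\le x_0$ with $\sigma$ finite. If $\int_\sigma^\infty De^{-x}dx\ge0$, then $\int_{\sigma'}^\infty De^{-x/\lambda}dx\ge0$.*

*Proof.* This is trivial if $x_0=\infty$. Otherwise $D(x)e^{-x/\lambda}\ge e^{-x_0(1/\lambda-1)}D(x)e^{-x}$ for all $x>0$. Integrate over $(\sigma,\infty)$ and use $D\ge0$ on $(\sigma',\sigma)$. ∎

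The second lemma will exclude certain critical points.

**Lemma 4.** *Let $r,\theta>0$. For $x>0$ set*
$$
\xi(x)=(1+\theta x)\Big(r+\frac1x\Big),\qquad V(x)=(1+\theta x)\big(1+(N-\theta)x\big).
$$
*The equation $Q(1/\xi(x))=V(x)$ has at most one solution $x>0$.*

*Proof.* Put $d=N-\theta$, so that $V=1+Nx+\theta d\,x^2$. Define
$$
U(x)=\int_{\xi}^\infty y^Ne^{-y}dy-V\xi^Ne^{-\xi}=\xi^Ne^{-\xi}\big(Q(1/\xi)-V\big).
$$
Since $\xi\ge 1/x+r\theta x$, the function $U$ tends to $0$ as $x\to0$ and as $x\to\infty$. If there were two solutions, Rolle's theorem would give three distinct positive zeros of
$$
U'=\xi^Ne^{-\xi}\big[\xi'\,(V-1-NV/\xi)-V'\big].
$$
Direct calculation gives
$$
\xi'=\frac{r\theta x^2-1}{x^2},\qquad V-1-\frac{NV}\xi=\frac{x^2\,(Nr-d^2+r\theta d\,x)}{1+rx}.
$$
So the positive zeros of $U'$ are those of the polynomial
$$
\Pi(x)=(r\theta x^2-1)(Nr-d^2+r\theta d\,x)-(1+rx)(N+2\theta d\,x)=\sum_{i=0}^3\pi_ix^i,
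$$
where
$$
\pi_3=r^2\theta^2d,\qquad\pi_1=-(r+2)\theta d-Nr,\qquad\pi_0=d^2-N(r+1).
$$

If $d=0$, then $\Pi$ is nonzero of degree at most two and cannot have three zeros. If $d\neq0$, three positive zeros force $\pi_1/\pi_3>0$ and $\pi_0/\pi_3<0$, by Vieta's formulas. For $d>0$ this fails, because $\pi_1<0<\pi_3$. For $d<0$ it requires $\pi_0>0$ and $\pi_1<0$. But $\pi_0>0$ implies $|d|>1$, and $\theta=N+|d|>N$, so $\pi_1=(r+2)\theta|d|-Nr>0$. Every case is contradictory. ∎

## 3. The model inequality

**Proposition 5.** *Let $r,s\ge0$ and $\beta\in\mathbb R$ satisfy $e^rJ(s,\beta)=R>1$. Then*
$$
H(r,s,\beta):=e^rJ\big(u(r,s),\lambda\beta\big)\ \ge\ \Psi(R).
$$

*Proof.* **Step 1: if $\beta\le0$, then $H\ge R^\lambda$.** We use the monotone transport argument of Busemann [4], as in [1, §5]. For $\rho>r$ define $\sigma=\sigma(\rho)>s$ by $J(\sigma,\beta)=Re^{-\rho}$. Then $\ell_\beta(\sigma)>0$, the function $\sigma$ is increasing and $C^1$, and
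$$
\ell_\beta(\sigma)^Ne^{-\sigma}\sigma'=Re^{-\rho}.
$$
Since $\ell_\beta\le1$, we have $e^{-\sigma}\ge Re^{-\rho}$. Thus $\sigma<\rho$, and $t=t(\rho,\sigma)\ge\lambda$.

Let $v(\rho)=u(\rho,\sigma(\rho))$. This function is increasing and takes values in $(u(r,s),\infty)$. The weighted AM–GM inequality and the nonnegativity of relative entropy give
$$
v'=\frac{(1-t)^2}{1-\lambda}+\frac{t^2}\lambda\,\sigma'\ \ge\ \Big(\frac{1-t}{1-\lambda}\Big)^{1-t}\Big(\frac t\lambda\Big)^t(\sigma')^t\ \ge\ (\sigma')^t .
$$
By (5), $v=(1-t)\rho+t\sigma$ and $\ell_{\lambda\beta}(v)=1-t+t\ell_\beta(\sigma)\ge\ell_\beta(\sigma)^t$. Hence
$$
\ell_{\lambda\beta}(v)^Ne^{-v}v'\ \ge\ e^{-(1-t)\rho}(Re^{-\rho})^t\ \ge\ R^\lambda e^{-\rho}.
$$
Integrating over $\rho>r$ gives $H\ge R^\lambda$.

**Step 2: if $\beta\ge0$ and $rs=0$, then $H\ge Q(\lambda\beta_*)$, where $\beta_*=Q^{-1}(R)$.** Here $H=e^rQ(\lambda\beta)$, and $e^rQ(\beta)\ge e^rJ(s,\beta)=Q(\beta_*)$. The function
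$$
D(x)=e^r(1+\beta x)^N-(1+\beta_*x)^N
$$
has the sign of an affine function that is nonnegative at $0$. Lemma 3 with $\sigma=\sigma'=0$, followed by the substitution $x=\lambda y$, gives $e^rQ(\lambda\beta)\ge Q(\lambda\beta_*)$.

**Step 3: if the proposition fails, there is an interior minimizer.** Consider the closed set
$$
\Sigma=\{(r,s,\beta)\in[0,\infty)^3:\ e^rJ(s,\beta)=R\}.
$$
By Step 1 it suffices to prove $\inf_\Sigma H\ge\Psi(R)$. Suppose instead that $\inf_\Sigma H<\Psi(R)$, and take a minimizing sequence on which $H<\Psi(R)$. By Steps 1 and 2, all its coordinates are positive.

At a point of $\Sigma$ with positive coordinates, write
$$
Z=e^{r-s}(1+\beta s)^N,\qquad q=Q\Big(\frac\beta{1+\beta s}\Big),\qquad\tilde q=Q\Big(\frac{\lambda\beta}{1+\lambda\beta u}\Big).
$$
By (5), $r-u=t(r-s)$ and $1+\lambda\beta u=1+t\beta s\ge(1+\beta s)^t$. So (6) gives
$$
R=Zq,\qquad H\ge Z^t\tilde q.\tag{7}
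$$

On $\Sigma$ we have $R\ge e^{r-s}Q(\beta)$. Thus $r\le s+\log R$, and $r$ and $\beta$ stay bounded whenever $s$ does.

Suppose that $s\to\infty$ along a subsequence. We may assume that $r/s\to\kappa\in[0,1]$. Since $\beta/(1+\beta s)\le1/s$, we have $q\to1$ and $Z\to R$.

If $\kappa=1$, then $t\to\lambda$, and (7) gives $\liminf H\ge R^\lambda$. This is a contradiction.

If $\kappa<1$, then eventually $t<\lambda$, and $s-r\sim(1-\kappa)s$. From $Z\to R$ we get $\beta^N\sim R\,e^{s-r}s^{-N}$. Therefore
$$
H\ge e^{r-u}Q(\lambda\beta)\ge e^{-\lambda(s-r)}(\lambda\beta)^N\,\Gamma(N+1)\longrightarrow\infty,
$$
which is again a contradiction.

So the minimizing sequence is bounded, and $H$ attains its minimum on $\Sigma$. By Steps 1 and 2, a minimizer has $r,s,\beta>0$. Fix one.

**Step 4: the Lagrange equations.** Put $E=(1+\beta s)^Ne^{-s}$ and $\tilde E=(1+\lambda\beta u)^Ne^{-u}$. Then $J(s,\beta)=Eq$ and $\partial_sJ(s,\beta)=-E\ne0$. Integration by parts gives
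$$
\beta\,\partial_\beta J(s,\beta)=NJ(s,\beta)-N\int_s^\infty(1+\beta x)^{N-1}e^{-x}dx=E\Big(Nq-\frac{q-1}\beta\Big).
$$
The same formulas hold at $(u,\lambda\beta)$, with $\tilde E$ and $\tilde q$. The Lagrange equations in $s$, $r$ and $\beta$, with multiplier $\Lambda$, are therefore
$$
\tilde E\,\frac{\lambda u^2}{s^2}=\Lambda E,\qquad\tilde E\Big(\tilde q-\frac{(1-\lambda)u^2}{r^2}\Big)=\Lambda Eq,
$$
$$
\tilde E\Big(N\tilde q-\frac{\tilde q-1}{\lambda\beta}\Big)=\Lambda E\Big(Nq-\frac{q-1}\beta\Big).
$$
Eliminating $\Lambda$ gives
$$
\tilde q=(1-\lambda)\frac{u^2}{r^2}+\lambda\frac{u^2}{s^2}\,q,\tag{8}
$$
$$
N\tilde q-\frac{\tilde q-1}{\lambda\beta}=\lambda\frac{u^2}{s^2}\Big(Nq-\frac{q-1}\beta\Big).\tag{9}
$$

**Step 5: the case $r\ge s$ is impossible.** In this case $u\ge s$, $t\ge\lambda$ and $Z\ge1$. Since $(1-\lambda)\frac ur+\lambda\frac us=1$, convexity gives $(1-\lambda)\frac{u^2}{r^2}+\lambda\frac{u^2}{s^2}\ge1$. By (8),
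$$
\tilde q\ge1+\lambda\frac{u^2}{s^2}(q-1)\ge1+\lambda(q-1)\ge q^\lambda .
$$
Now (7) gives $H\ge(Zq)^\lambda=R^\lambda$, a contradiction.

**Step 6: the case $r<s$ is impossible.** Put
$$
k=\frac rs<1,\qquad\tilde k=\frac ru=1-\lambda+\lambda k,\qquad W=k^2q,\qquad\tilde W=\tilde k^2\tilde q .
$$
After multiplication by $\tilde k^2$, equations (8) and (9) read
$$
\tilde W=1-\lambda+\lambda W,\qquad N\tilde W-\frac{\tilde W-\tilde k^2}{\lambda\beta}=\lambda NW-\lambda\,\frac{W-k^2}\beta .
$$
Substituting the first into the second yields
$$
\lambda(1-\lambda)N\beta=\tilde W-\tilde k^2-\lambda^2(W-k^2)=\lambda(1-\lambda)(1+W-2k).
$$
Consequently
$$
q=\frac{N\beta+2k-1}{k^2},\qquad\tilde q=\frac{N\lambda\beta+2\tilde k-1}{\tilde k^2}.\tag{10}
$$

Let $\theta=(1-k)/\beta>0$, so that $k=1-\theta\beta$ and $\tilde k=1-\theta\lambda\beta$. Put $x=\beta/k$. Then $1+\theta x=1/k$. In the notation of Lemma 4,
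$$
\xi(x)=s+\frac1\beta,\qquad V(x)=\frac{N\beta+2k-1}{k^2}.
$$
So the first equation in (10) says that $Q(1/\xi(x))=V(x)$. In the same way, the second says that $Q(1/\xi(\tilde x))=V(\tilde x)$ for $\tilde x=\lambda\beta/\tilde k$. Since $\tilde k>k$, we have $0<\tilde x<x$. This contradicts Lemma 4 and completes the proof. ∎

## 4. An inequality for sets

**Proposition 6.** *Let $r\ge0$, $R>1$ and $\beta\in\mathbb R$. Let $B,C\subset(0,\infty)$ be Borel sets such that $u(\rho,s)\in C$ whenever $\rho>r$ and $s\in B$. If $m_\beta(B)=Re^{-r}$, then*
$$
m_{\lambda\beta}(C)\ge\Psi(R)\,e^{-r}.
$$

*Proof.* For each $s\in B$, the set $C$ contains the nonempty open interval $(u(r,s),s/\lambda)$. Let $(v_j,w_j)$ be the connected components of the union of these intervals, where $w_j=\infty$ is allowed. The Borel sets
$$
B_j=\{s\in B:\ u(r,s)\ge v_j,\ s\le\lambda w_j\}
$$
form a finite or countable partition of $B$. Put $\alpha_j=m_\beta(B_j)/m_\beta(B)$. Since $\sum_j\alpha_j=1$, it suffices to prove
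$$
m_{\lambda\beta}((v_j,w_j))\ge\alpha_j\Psi(R)e^{-r}\tag{11}
$$
for each $j$ with $\alpha_j>0$.

Fix such a $j$. Write $\alpha=\alpha_j$, $w=w_j$, $\sigma=\inf B_j$ and $v=u(r,\sigma)$. Then $v\ge v_j$ and $\lambda v\le\sigma<\lambda w$. Choose $\gamma\in\mathbb R$ with $J(\sigma,\gamma)=Re^{-r}$, and define
$$
D(x)=\ell_\beta(x)^N\mathbf 1_{\{x<\lambda w\}}-\alpha\,\ell_\gamma(x)^N .
$$
Since $B_j\subset[\sigma,\lambda w]$,
$$
\int_\sigma^\infty D(x)e^{-x}dx\ \ge\ m_\beta(B_j)-\alpha Re^{-r}=0.\tag{12}
$$

The affine function $L(x)=1+\beta x-\alpha^{1/N}(1+\gamma x)$ satisfies $L(0)\ge0$. Let
$$
x_0=\min\big\{\lambda w,\ \sup\{x\ge0:L(x)\ge0\}\big\}.
$$
Then $D\ge0$ on $(0,x_0)$ and $D\le0$ on $(x_0,\infty)$. The second inequality is strict wherever $\ell_\gamma>0$. Because $J(\sigma,\gamma)>0$, inequality (12) forces $\sigma<x_0$.

Apply Lemma 3 with $\sigma'=\lambda v$, and substitute $x=\lambda y$. This gives
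$$
m_{\lambda\beta}((v,w))\ge\alpha\,J(v,\lambda\gamma).
$$
Proposition 5, applied to $(r,\sigma,\gamma)$, gives $J(v,\lambda\gamma)\ge\Psi(R)e^{-r}$. This proves (11). ∎

## 5. Proof of Theorem 1(a)

For a Borel function $a:(0,\infty)\to[0,\infty)$ write
$$
I(a)=\int_0^\infty a(x)^Ne^{-x}dx .
$$
Call a triple $(a,b,c)$ of such functions *admissible* if $I(a),I(b),I(c)$ are finite, $a$ is nondecreasing, and
$$
c(u(r,s))\ge(1-t(r,s))\,a(r)+t(r,s)\,b(s)\qquad\text{whenever }a(r)b(s)>0.\tag{13}
$$
No monotonicity is required of $b$ or $c$.

**Lemma 7 (removing a layer).** *Let $(a,b,c)$ be admissible, $\beta\in\mathbb R$ and $\tau>0$. Then the triple*
$$
a_\tau=(a^N-\tau)_+^{1/N},\qquad b_\tau=(b^N-\tau\ell_\beta^N)_+^{1/N},\qquad c_\tau=(c^N-\tau\ell_{\lambda\beta}^N)_+^{1/N}
$$
*is admissible.*

*Proof.* Only (13) needs checking. Suppose that $a_\tau(r)b_\tau(s)>0$. Then $a(r)$ and $b(s)$ are the $N$-norms of the vectors $(a_\tau(r),\tau^{1/N})$ and $(b_\tau(s),\tau^{1/N}\ell_\beta(s))$ in $\mathbb R^2$. By (13) and the triangle inequality,
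$$
c(u)^N\ge\big((1-t)a_\tau(r)+t\,b_\tau(s)\big)^N+\tau\big(1-t+t\ell_\beta(s)\big)^N .
$$
By (5), $1-t+t\ell_\beta(s)\ge(1+t\beta s)_+=\ell_{\lambda\beta}(u)$. Hence $c_\tau(u)\ge(1-t)a_\tau(r)+t\,b_\tau(s)$. ∎

**Proposition 8.** *If $(a,b,c)$ is admissible, $R\ge1$ and $I(b)\ge R\,I(a)$, then $I(c)\ge\Psi(R)\,I(a)$.*

*Proof.* We may assume $R>1$. The case $R=1$ then follows by considering $(\delta a,b,c)$ and letting $\delta\uparrow1$. Fix $1<R'<R$ and $0<\omega<\Psi(R')$. Since $\Psi$ is continuous, it suffices to prove $I(c)\ge\omega I(a)$.

For admissible triples $T=(a,b,c)$ and $T'=(a',b',c')$, write $T'\preceq T$ if $a'\le a$, $b'\le b$ and $c'\le c$ pointwise, and
$$
I(b)-I(b')\le R\,\big(I(a)-I(a')\big),\qquad I(c)-I(c')\ge\omega\,\big(I(a)-I(a')\big).
$$
This relation is reflexive and transitive. If $T'\preceq T$ and $I(b)\ge RI(a)$, then also $I(b')\ge RI(a')$.

*Claim. If $T$ is admissible and $I(b)\ge RI(a)>0$, there is an admissible $T'\preceq T$ with $I(a')<I(a)$.*

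The set $\{a>0\}$ is a half-line with left endpoint $r\ge0$. Let $B=\{b>0\}$ and $C=\{c>0\}$. Since $B$ has positive measure, we can choose $\beta$ with $m_\beta(B)=R'e^{-r}$. By (13) and Proposition 6, $m_{\lambda\beta}(C)\ge\Psi(R')e^{-r}$.

Apply Lemma 7 with this $\beta$. We have $(b^N-b_\tau^N)/\tau=\min\{b^N/\tau,\ell_\beta^N\}$, and similarly for $a$ and $c$. As $\tau\downarrow0$, monotone convergence gives
$$
\begin{aligned}
\big(I(a)-I(a_\tau)\big)/\tau&\to e^{-r},\\
\big(I(b)-I(b_\tau)\big)/\tau&\to m_\beta(B)<Re^{-r},\\
\big(I(c)-I(c_\tau)\big)/\tau&\to m_{\lambda\beta}(C)>\omega e^{-r}.
\end{aligned}
$$
So $T'=(a_\tau,b_\tau,c_\tau)$ proves the claim when $\tau$ is small.

Now let $T^{(0)}$ be the given triple. Choose admissible triples $T^{(j+1)}\preceq T^{(j)}$ successively so that
$$
I(a^{(j+1)})\le\inf\{I(a'):T'\preceq T^{(j)}\}+2^{-j}.
$$
The pointwise decreasing limit $T^*=(a^*,b^*,c^*)$ is admissible. Indeed, if $a^*(r)b^*(s)>0$, then the inequality in (13) holds at $(r,s)$ for every $T^{(j)}$, and it passes to the limit. By dominated convergence, $T^*\preceq T^{(j)}$ for all $j$.

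Every $T'\preceq T^*$ therefore satisfies $I(a')\ge I(a^{(j+1)})-2^{-j}$ for all $j$, and so $I(a')\ge I(a^*)$. Since $I(b^*)\ge RI(a^*)$, the claim forces $I(a^*)=0$. Finally, $T^*\preceq T^{(0)}$ gives
$$
I(c)\ge I(c)-I(c^*)\ge\omega I(a).\qquad∎
$$

**Proof of Theorem 1(a).** Let $h:\mathbb R^n\to[0,1]$ be any measurable majorant of $h_\lambda$. We may assume that $\int h\,d\mu<\infty$. Define
$$
a(r)=\mu\{f>e^{-r}\}^{1/N},\qquad b(s)=\mu\{g>e^{-s}\}^{1/N},\qquad c(u)=\mu\{h>e^{-u}\}^{1/N}.
$$
These functions are finite and nondecreasing. The layer-cake formula gives $I(a)=F$, $I(b)=G$ and $I(c)=\int h\,d\mu$.

Let $r,s>0$, $u=u(r,s)$ and $t=t(r,s)$. By (5), $\frac{1-t}{1-\lambda}=\frac ur$ and $\frac t\lambda=\frac us$. The definition of $h_\lambda$ then shows that
$$
(1-t)\{f>e^{-r}\}+t\{g>e^{-s}\}\subset\{h>e^{-u}\}.
$$
Inner regularity and (2) give (13). Proposition 8 with $R=G/F$ yields $\int h\,d\mu\ge F\,\Psi(G/F)$. ∎

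## 6. Sharpness and the best exponent

**Proof of Theorem 1(b).** Put $R=G/F$. If $R=1$, take $f=g=\mathbf 1_K$, where $K$ is a centered ball of volume $F$. Then $h_\lambda=\mathbf 1_K$. For $R>1$ we give one construction for each term of the minimum.

*The polynomial term.* Let $K$ be the closed centered ball of volume $F$, let $\|\cdot\|$ be the norm with unit ball $K$, and let $\beta=Q_n^{-1}(R)$. Take
$$
f=\mathbf 1_K,\qquad g(y)=\exp\Big(-\frac{(\|y\|-1)_+}\beta\Big).\tag{14}
$$
The set $\{g>e^{-s}\}$ has volume $F(1+\beta s)^n$, so $\int g=FQ_n(\beta)=G$. If $x\in K$ and $z=(1-t)x+ty$, then $(\|z\|-1)_+\le t(\|y\|-1)_+$. Hence
$$
h_\lambda(z)\le\exp\Big(-\frac{(\|z\|-1)_+}{\lambda\beta}\Big),\qquad\text{and so}\qquad\int h_\lambda\le F\,Q_n(\lambda\beta).
$$

*The geometric mean.* Let $s>0$ and $r=s+\log R$, and let $K$ be the closed centered ball of volume $Fe^r$. The functions $f=e^{-r}\mathbf 1_K$ and $g=e^{-s}\mathbf 1_K$ have integrals $F$ and $G$. By (5),
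$$
\min_{0<t<1}\max\Big\{\frac{(1-t)r}{1-\lambda},\frac{ts}\lambda\Big\}=u(r,s).
$$
Thus $h_\lambda=e^{-u(r,s)}\mathbf 1_K$, and
$$
\int h_\lambda=Fe^{r-u(r,s)}=FR^{\,t(r,s)}\longrightarrow FR^\lambda\qquad(s\to\infty).
$$

All these functions are radial and log-concave. Together with part (a), this proves (b). ∎

**Lemma 9.** *For $N\ge1$ and $\beta\ge0$, we have $Q_N(\lambda\beta)\ge M_{2/N-1}(1,Q_N(\beta))$.*

*Proof.* Fix $\beta>0$. Let $X$ have density $(1+\beta x)^Ne^{-x}/Q(\beta)$ on $(0,\infty)$, and let $Y=X/(1+\beta X)$. Then
$$
\frac{Q'}Q=N\,\mathbb EY,\qquad\frac{Q''}Q=N(N-1)\,\mathbb EY^2 .
$$
Let $S(y)=\mathbb P(Y>y)$. By (6), at the point $y=x/(1+\beta x)$ we have
$$
-\frac{S'(y)}{S(y)}=\frac{(1+\beta x)^2}{Q\big(\beta/(1+\beta x)\big)} .
$$
The right side increases with $x$, so $S$ is log-concave on $[0,\infty)$. Since $S(0)=1$, it follows that $S(y+y')\le S(y)S(y')$ for $y,y'\ge0$. Integrating in both variables gives $\mathbb EY^2\le2(\mathbb EY)^2$, the classical moment bound for an increasing hazard rate [2]. Therefore
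$$
QQ''\le\Big(2-\frac2N\Big)(Q')^2 .
$$
With $p=\frac2N-1$, this says that $Q^p/p$ is concave, or that $\log Q$ is concave if $p=0$. As $Q(0)=1$, the lemma follows. ∎

**Proof of Theorem 2.** By symmetry we may assume $F\le G$. Let $p=\min\{0,\frac2N-1\}$. By Lemma 9 and the monotonicity of power means, both terms defining $\Psi(R)$ are at least $M_p(1,R)$. So (4) follows from (3).

Now consider Lebesgue measure. No exponent $p>0$ is valid, by Theorem 1(b), since $\Psi_{n,\lambda}(R)\le R^\lambda<M_p(1,R)$ for $R>1$. For any real $p$, the expansion $Q_n(\beta)=1+n\beta+n(n-1)\beta^2+O(\beta^3)$ gives
$$
Q_n(\lambda\beta)-M_p\big(1,Q_n(\beta)\big)=\frac{\lambda(1-\lambda)n^2}2\Big(\frac2n-1-p\Big)\beta^2+O(\beta^3).
$$
So the pair (14), with $\beta$ small, rules out every $p>\frac2n-1$.

In (14) both $-\log f$ and $-\log g$ are geometric convex, so no exponent above $\frac2n-1$ is valid in that class either. For $n\ge2$ the exponent $\frac2n-1$ is valid by (4). For $n=1$ and geometric convex $-\log f,-\log g$, the sets $\{f>v\}$ and $\{g>v\}$ are nonempty intervals for all $0<v<1$. Taking $t=\lambda$ in the definition of $h_\lambda$ gives
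$$
\{h_\lambda>v\}\supset(1-\lambda)\{f>v\}+\lambda\{g>v\}.
$$
Integrating lengths over $v\in(0,1)$ yields $\int h_\lambda\ge M_1(F,G)$, and $1=\frac2n-1$ when $n=1$. ∎
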